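\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\IS}{\textsc{IS}\xspace}
\newcommand{\VC}{\textsc{VC}\xspace}
\newcommand{\FVS}{\textsc{FVS}\xspace}
\newcommand{\tdmod}{\textsf{tdmod}\xspace}
\newcommand{\conf}{\mathsf{conf}}
\newcommand{\anc}{\mathsf{anc}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\collapse}{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}\xspace}
\renewenvironment{proof}{\par\noindent\textbf{Proof:}\ }{\hfill$\Box$\par\medskip}

\title{How small can a kernel for Vertex Cover be,\\ given a treedepth modulator?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{How small can a kernel for Vertex Cover be, given a treedepth modulator?}
\authorrunning{}
\institute{}

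\begin{document}
\maketitle

\begin{abstract}
A $c$-treedepth modulator of a graph is a set of vertices whose deletion leaves treedepth at most $c$. Bougeret and Sau~[IPEC 2017] showed that \textsc{Vertex Cover} has a kernel with $x^{2^{\Oh(c^2)}}$ vertices, where $x$ is the size of such a modulator, and proposed to improve this size. Hols, Kratsch, and Pieterse~[STACS 2020] later proved that, for $c\ge 2$, no kernel has size $\Oh(x^{2^{c-2}+1-\varepsilon})$ unless \collapse.

In this article we close the gap. For every fixed $c\ge 2$ we give a deterministic kernel with $\Oh(x^{2^{c-2}+1})$ vertices and edges, so the optimal degree is exactly $2^{c-2}+1$. The kernel is a subgraph of the input and keeps the same modulator. It is obtained by computing a small superset of the $\alpha$-critical edges. By the same principle we also obtain a kernel with $\Oh(x^2)$ vertices and edges when $x$ is the size of a feedback vertex set. This improves the cubic kernel of Jansen and Bodlaender~[STACS 2011], and the degree is again optimal.
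\end{abstract}

\section{Introduction}
\label{sec:intro}

\noindent\textbf{Motivation}. The classical kernels for \textsc{Vertex Cover} (\VC) guarantee nothing when the solution is large, even if the graph is almost a forest. Structural parameterizations address this by measuring the size $x$ of a \emph{modulator}, that is, of a vertex set whose deletion leaves a graph in a fixed simple class. Jansen and Bodlaender~\cite{JB} obtained a kernel with $\Oh(x^3)$ vertices for modulators to forests, whereas for modulators to treewidth two there is no polynomial kernel unless \collapse~\cite{CLPPS}. For modulators to treedepth at most $c$, a parameterization denoted by \VC/$c$-\tdmod, the main theorem of Bougeret and Sau~\cite{BS} gives a kernel with
\[
\Oh\Big(x^{2^{(c+1)(c+2)/2+1}}\Big)
\]
vertices. The lower bound on the degree available to them was $c$, and they suggested narrowing the gap. Later work extended their theorem and raised the lower bound:
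\begin{itemize}
\item[$\bullet$] Jansen and Pieterse~\cite{JP} gave polynomial kernels, with the same parameter, for hitting any finite family of connected minors. They also showed that the degree for \VC/$c$-\tdmod is at least $2^{c-4}$ for $c\ge6$, unless \collapse.
\item[$\bullet$] Hols, Kratsch, and Pieterse~\cite{HKP} raised this bound to $2^{c-2}+1$, which is the maximum size of a minimal blocking set in treedepth $c\ge2$. They reduced the \emph{number of connected components} outside the modulator to $\Oh(x^{2^{c-2}+1})$, and they extended the kernel of~\cite{BS} to bounded elimination distance to several classes.
\item[$\bullet$] Bougeret, Jansen, and Sau~\cite{BJS} proved, under the same complexity assumption, that a minor-closed class yields a polynomial kernel for \VC exactly when it has bounded bridge-depth. See~\cite{BBS,GGH} for recent dichotomies and lower bounds for other minor-hitting problems.
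\end{itemize}
Thus the existence of polynomial kernels is well understood. To our knowledge, however, none of these works determines the optimal degree for \VC/$c$-\tdmod. The difficulty is that a bound on the number of components limits neither their sizes nor the number of edges that join them to the modulator. The kernels of~\cite{BS,JP} handle this by moving one vertex of each component into the modulator and recursing, and the degrees of the $c$ rounds then multiply.

\vspace{.25cm}
\noindent\textbf{Our results}. In Section~\ref{sec:td} we prove that for every fixed $c\ge2$, \VC/$c$-\tdmod has a kernel with
\[
\Oh\big(x^{2^{c-2}+1}\big)
\]
vertices and edges (Theorem~\ref{thm:main}). The degree equals the lower bound of~\cite{HKP} for every $c\ge 2$. For $c=3$ and $c=4$ it is $3$ and $5$, where the bound of~\cite{BS} gives $2^{11}$ and $2^{16}$.

Our algorithm never enlarges the modulator. Call an edge \emph{critical} if deleting it increases the independence number. We mark $\Oh(x^{2^{c-2}+1})$ of the edges that leave the modulator, in such a way that all the critical ones are marked. An unmarked edge can then be deleted. To find a critical edge we try every small subset $T$ of the modulator. We show that for a suitable $T$, the edge is reached by starting from one of $\Oh(x^{2^{c-2}+1-|T|})$ vertices and walking down the treedepth decomposition, with a bounded number of choices at each step. The main new ingredient is Lemma~\ref{lem:chain}, which provides one small set that is blocking in a whole chain of induced subgraphs and that also guides this walk. We combine it with two known ideas: the conflict threshold of~\cite{JB,BS}, and the matching argument by which~\cite{HKP} bound the number of components.

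In Section~\ref{sec:fvs} we consider \VC/\FVS, where the modulator is a feedback vertex set. By making a theorem of Hajnal~\cite{Hajnal} on critical edges algorithmic, we improve the cubic kernel of~\cite{JB} to $\Oh(x^2)$ vertices and edges (Theorem~\ref{thm:fvs}). Section~\ref{sec:concl} lists some open problems.

\section{Preliminaries}
\label{sec:prelim}

\textbf{Graphs}. Graphs are finite, simple, and undirected. Let $G=(V,E)$. For $Q\subseteq V$, $N(Q)$ is the set of vertices that have a neighbor in $Q$, and $\alpha(Q)$ is the independence number of $G[Q]$. We write $Q+v$ and $Q-v$ for $Q\cup\{v\}$ and $Q\setminus\{v\}$. A \emph{chain} is a family of sets totally ordered by inclusion. An edge $e$ is \emph{critical} if $\alpha(G-e)>\alpha(G)$. In that case $G-e$ has an independent set of size $\alpha(G)+1$, and every such set contains both endpoints of $e$.

Adapting the notation of~\cite{JB,BS}, for $P,Z\subseteq V$ we let
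\[
\conf_P(Z)=\alpha(P)-\alpha(P\setminus Z),
\]
and we say that $Z$ \emph{blocks} $P$ if $\conf_P(Z)>0$. This quantity depends only on $Z\cap P$ and is nondecreasing in $Z$. It is additive over a partition of $P$ into pairwise nonadjacent sets. A \emph{blocking set} of $G$ is a set that blocks $V$.

A \emph{treedepth decomposition} of a graph is a rooted forest on its vertex set in which every edge of the graph joins a vertex to one of its ancestors. Its height is the largest number of vertices on a root-to-leaf path, and the \emph{treedepth} is the least possible height. A graph of treedepth at most $c$ has no path on $2^c$ vertices~\cite{NO}. For fixed $c$, both a decomposition of height at most $c$ of such a graph and its independence number can be computed in polynomial time~\cite{RRVS,book}. A set $X\subseteq V$ is a \emph{$c$-treedepth modulator} if $G-X$ has treedepth at most $c$.

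\vspace{.25cm}
\noindent\textbf{Parameterized complexity}. A \emph{kernel} of size $g$ is a polynomial-time algorithm that turns an instance with parameter $x$ into an equivalent instance of the same problem whose bitsize and parameter are at most $g(x)$; see~\cite{book}. Our problems are defined in Appendix~\ref{ap:problems}. Vertex covers are the complements of independent sets, so we may work with \textsc{Independent Set} (\IS) instead of \VC. As in~\cite{JP,HKP}, the modulator is part of the input. For the upper bound this is no restriction, since a $c$-treedepth modulator at most $2^c$ times larger than a smallest one can be found in polynomial time~\cite{Gaj}. Constants hidden in $\Oh(\cdot)$ may depend on $c$.

\vspace{.25cm}
\noindent\textbf{Two known tools}. The first one is used only to show that our bounds are tight.

\begin{theorem}[{\cite[Theorems 1 and 4]{HKP}}]\label{thm:lb}
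Let $\mathcal{C}$ be a graph class closed under disjoint union that contains a graph with an inclusion-minimal blocking set of size $d$. Unless \collapse, \VC parameterized by the size $x$ of a given modulator to $\mathcal{C}$ has no kernel of size $\Oh(x^{d-\varepsilon})$ for any $\varepsilon>0$. For the graphs of treedepth at most $c$, where $c\ge2$, the largest such $d$ is $2^{c-2}+1$.
\end{theorem}

The second one is the standard fact behind crown reductions~\cite{CFJ}. In a bipartite graph with sides $V_1$ and $V_2$, call $W\subseteq V_1$ \emph{expanding} if every nonempty $U\subseteq N(W)$ has more than $|U|$ neighbors in $W$.

\begin{proposition}\label{prop:hall}
An expanding set $W\subseteq V_1$ with $|W|\ge|V_1|-|V_2|$ can be computed in polynomial time.
\end{proposition}
\begin{proof}
Let $W$ be an inclusion-minimal maximizer of $|W|-|N(W)|$. It can be computed in polynomial time, as this function is supermodular. Comparing with $V_1$ gives the size bound. If a nonempty $U\subseteq N(W)$ had at most $|U|$ neighbors in $W$, removing them would give a smaller maximizer.
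\end{proof}

\section{A tight kernel for \VC/$c$-\tdmod on general graphs}
\label{sec:td}

Fix $c\ge2$. In this section $X$ is a $c$-treedepth modulator of $G=(V,E)$, with $x=|X|\ge1$, and $R=V\setminus X$. In Subsection~\ref{subsec:block} we study blocking sets in $G[R]$, in Subsection~\ref{subsec:mark} we mark the critical edges between $X$ and $R$, and in Subsection~\ref{subsec:kernel} we derive the kernel.

Fix a treedepth decomposition $F$ of $G[R]$ of height at most $c$. The words root, child, and sibling refer to $F$. For $u\in R$, let $\anc(u)$ be the set of proper ancestors of $u$, and let $R_u$ consist of $u$ and its descendants. All neighbors of $R_u$ in $R\setminus R_u$ lie in $\anc(u)$. The \emph{level} of $u$ is $c-|\anc(u)|\ge1$, so roots have level $c$. An \emph{$h$-part} is a union of sets $R_u$ with all the vertices $u$ of level $h$.

Let $\beta_0=0$, $\beta_1=1$, and $\beta_h=2^{h-2}+1$ for $h\ge2$. Let $\delta_h=\beta_h-\beta_{h-1}$. Then
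\begin{equation}\label{eq:beta}
\delta_h=\max\{1,\beta_{h-1}-1\}\quad(h\ge1),\qquad\text{and hence}\qquad \delta_{h-1}\le\delta_h,\quad \beta_{h-2}\le\delta_h\quad(h\ge2).
\end{equation}
In particular, $\beta_h=\max\{\beta_{h-1}+1,\,2\beta_{h-1}-1\}$.

\subsection{Blocking sets in graphs of bounded treedepth}
\label{subsec:block}

Whenever a vertex $r\in R$ of level $h$ is under discussion, we write
\[
A=R_r-r,\qquad L=N(r)\cap A,\qquad a(D)=\alpha(A\setminus D).
\]
The set $A$ is an $(h-1)$-part, and
\begin{equation}\label{eq:root}
\alpha(R_r\setminus D)=
\begin{cases}
a(D)&\text{if } r\in D,\\
\max\{a(D),\,1+a(D\cup L)\}&\text{if } r\notin D.
\end{cases}
\end{equation}
It follows that $B$ blocks $R_r\setminus D$ in each of these situations:
\begin{itemize}
\item[$\mathbf{p_1}$:] $r\in B$, and $B$ blocks $A\setminus D$.
\item[$\mathbf{p_2}$:] $B$ blocks both $A\setminus D$ and $A\setminus(D\cup L)$.
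\item[$\mathbf{p_3}$:] Some $B_1\subseteq B$ blocks $A\setminus D$, and some $B_2\subseteq B\cup L$ blocks $A\setminus(D\cup B_1)$.
\end{itemize}
For $\mathbf{p_3}$, note that $a(D\cup B)\le a(D)-1$ and $a(D\cup B\cup L)\le a(D)-2$.

The next definition describes what a critical edge between $X$ and a vertex $y\in R$ looks like from inside $R$.

\begin{definition}
Let $P\subseteq R$ and $Z\subseteq V$. A \emph{witness for $Z$ in $P$} is a pair $(I,y)$ such that $I\subseteq P$ is independent, $I\cap Z=\{y\}$, and $|I|>\alpha(P\setminus Z)$. A \emph{guide} for this witness is a set $B$ with $y\in B\subseteq Z$ such that $B\cup N(I\cap\anc(u))$ blocks $R_u$ for every $u\in P$ with $y\in R_u$.
\end{definition}

Witnesses can be \emph{restricted}: if $y\in R_u\subseteq P$, then $(I\cap R_u,y)$ is a witness for $Z\cup N(I\cap\anc(u))$ in $R_u$. Indeed, any independent subset of $R_u$ that avoids this set forms, together with $I\setminus R_u$, an independent subset of $P\setminus Z$.

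\begin{lemma}\label{lem:chain}
Let $P$ be an $h$-part with $h\ge1$, let $Z\subseteq V$, and let $\cD$ be a chain of subsets of $Z$.
\begin{itemize}
\item[(a)] If $(I,y)$ is a witness for $Z$ in $P$ and no member of $\cD$ contains $y$, then the witness has a guide $B$ with $|B|\le\beta_h$ that blocks $P\setminus D$ for every $D\in\cD$.
\item[(b)] If $Z$ blocks $P\setminus D$ for every $D\in\cD$, then so does some $B\subseteq Z$ with $|B|\le\beta_h$.
\end{itemize}
\end{lemma}

For $\cD=\{\emptyset\}$, part (b) is the bound of~\cite{HKP} on minimal blocking sets. The lemma says that the same number of vertices suffices for an entire chain and for a guide.

\begin{proof}
For each $h$, (a) implies (b). If $\cD$ is empty, take $B=\emptyset$. Otherwise let $D$ be its largest member, and let $Z'$ be minimal such that $D\subseteq Z'\subseteq Z$ and $Z'$ blocks $P\setminus D$. Take $y\in Z'\setminus D$ and a maximum independent subset $I$ of $P\setminus(Z'-y)$. Then $(I,y)$ is a witness for $Z'$ in $P$, and (a) applies.

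We prove (a) by induction on $h$. By restriction and additivity we may assume that $P=R_r$ for a single vertex $r$. If $h=1$, then $P=\{y\}$ and we take $B=\{y\}$. Let $h\ge2$. We may add $\emptyset$ and $Z-y$ to $\cD$. Since $\emptyset\in\cD$, the guide condition for $u=r$ follows from the blocking conditions, so it needs checking only for $u\in A$. Split the chain as
\[
\cD_1=\{D\in\cD\mid a(D)>a(Z)\},\qquad \cD_2=\{D\in\cD\mid a(D)=a(Z)\}.
\]
Every member of $\cD_1$ is contained in every member of $\cD_2$. As $I$ avoids all members of $\cD$,
\begin{equation}\label{eq:late}
a(D)=a(Z)\le\alpha(P\setminus Z)<|I|\le\alpha(P\setminus D)\qquad\text{for every }D\in\cD_2.
\end{equation}
Below, the sets $B_1$ and $B_2$ always come from the induction hypothesis applied to $A$, so each has at most $\beta_{h-1}$ elements.

\medskip
\noindent\textbf{Case 1:} $y=r$. By (b), some $B_1\subseteq Z$ blocks $A\setminus D$ for all $D\in\cD_1$. Let $B=B_1+r$. It blocks $P\setminus D$ by $\mathbf{p_1}$ if $D\in\cD_1$, and by~\eqref{eq:late} if $D\in\cD_2$. Moreover $|B|\le\beta_{h-1}+1$, and no $u\in A$ has $y\in R_u$.

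\medskip
\noindent\textbf{Case 2:} $r\notin I$. Then $(I,y)$ is a witness for $Z$ in $A$. By (a) it has a guide $B_1$ that blocks $A\setminus D$ for all $D\in\cD$. We will have $B\supseteq B_1$, which gives the guide condition. If $r\in Z$, take $B=B_1+r$ and use $\mathbf{p_1}$.

If $r\notin Z$, then $1+a(Z\cup L)\le\alpha(P\setminus Z)\le|I-y|\le a(Z)$. So $Z\cup L$ blocks $A\setminus D'$ for every $D'\subseteq Z$. Apply (b) to $Z\cup L$ and the chain $\{D\cup B_1\mid D\in\cD\}\cup\{Z\}$ to get $B_2\subseteq Z\cup L$. As $B_2$ blocks $A\setminus Z$, it is not contained in $Z$. Hence $B=B_1\cup(B_2\cap Z)$ has at most $2\beta_{h-1}-1$ elements. It blocks every $P\setminus D$ by $\mathbf{p_3}$.

\medskip
\noindent\textbf{Case 3:} $r\in I$ and $y\neq r$. Then $r\notin Z$, $y\notin L$, and by~\eqref{eq:root} the pair $(I-r,y)$ is a witness for $Z\cup L$ in $A$. In both subcases we choose $B_1\subseteq Z$ and a guide $B_2$ for this witness, and set $B=B_1\cup(B_2\cap Z)$. Since $B_2\subseteq B\cup N(r)$, and $r\in I\cap\anc(u)$ for all $u\in A$, the guide condition holds for $B$.

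\smallskip
\noindent\textbf{Case 3a:} $Z-y\in\cD_1$. A maximum independent subset of $A\setminus(Z-y)$ forms with $y$ a witness for $Z$ in $A$. By (a), some $B_1$ with $y\in B_1\subseteq Z$ blocks $A\setminus D$ for all $D\in\cD$. Obtain $B_2$ from (a) with the chain $\{D\cup L\mid D\in\cD\}$. Both sets contain $y$, so $|B|\le2\beta_{h-1}-1$. The set $B$ blocks every $P\setminus D$ by $\mathbf{p_2}$.

\smallskip
\noindent\textbf{Case 3b:} $Z-y\in\cD_2$. Let $D^*$ be the smallest member of $\cD_2$. It blocks $A\setminus D$ for all $D\in\cD_1$, so by (b) some $B_1\subseteq D^*$ does too. Obtain $B_2$ from (a) with the family
\[
\{D\cup B_1\mid D\in\cD_1\}\ \cup\ \{D^*\}\ \cup\ \{D\cup L\mid D\in\cD_2\},
\]
which is a chain of subsets of $(Z\cup L)-y$. The set $B_2$ blocks $A\setminus D^*$ and $Z$ does not. So $B_2\not\subseteq Z$, and $|B|\le2\beta_{h-1}-1$. For $D\in\cD_1$, $B$ blocks $P\setminus D$ by $\mathbf{p_3}$. For $D\in\cD_2$ we have $a(D\cup B)<\alpha(P\setminus D)$ by~\eqref{eq:late}, and
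\[
1+a(D\cup B\cup L)<1+a(D\cup L)\le\alpha(P\setminus D)
\]
by the choice of $B_2$. So $B$ blocks $P\setminus D$ by~\eqref{eq:root}.
\end{proof}

We cannot afford to guess a whole guide of size $\beta_c$, since each guess may still leave $x$ candidate components. We will guess a part of it and control how much is missing.

\begin{definition}
A set $B$ is \emph{$j$-completable in $P$} if every set $D\supseteq B$ that blocks $P$ contains a set $W$ with $|W|\le j$ such that $B\cup W$ blocks $P$. A child $u$ of $r$ is \emph{special} if $\conf_A(L)=1$ and $L$ blocks $R_u$.
\end{definition}

Completability is preserved when $B$ or $j$ grows. A set that blocks $P$ is $0$-completable in $P$, and by Lemma~\ref{lem:chain}(b) every set is $\beta_h$-completable in an $h$-part. By the same lemma, to test completability in an $h$-part it suffices to examine the sets $D$ with $|D\setminus B|\le\beta_h$, which takes polynomial time. If $u$ is special, then by additivity $L$ does not block $R_{u'}$ for any other child $u'$ of $r$.

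\begin{lemma}\label{lem:special}
Let $r$ have level $h$, and let $u$ be a child of $r$.
\begin{itemize}
\item[(a)] If $u$ is not special, then every set $B$ that blocks $R_u$ blocks $R_r$.
\item[(b)] If $u$ is special and $B$ is $j$-completable in $R_u$, then $B$ is $\max\{\beta_{h-1},\,j+\delta_h\}$-completable in $R_r$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $a(B)<\alpha(A)\le\alpha(R_r)$, so it remains to show that $1+a(B\cup L)<\alpha(R_r)$. If $\conf_A(L)=0$, this holds because $\alpha(R_r)=\alpha(A)+1$. Otherwise it suffices to have $a(B\cup L)\le\alpha(A)-2$. This is clear if $\conf_A(L)\ge2$. If $\conf_A(L)=1$, then $L$ blocks $R_{u'}$ for a child $u'\ne u$, and it follows from additivity.

(b) Here $\alpha(R_r)=\alpha(A)=1+a(L)$. Let $D\supseteq B$ block $R_r$. Then $D$ blocks $A$. If $D$ blocks $R_{u'}$ for a child $u'\ne u$, then so does a subset of $D$ of size at most $\beta_{h-1}$, and this subset blocks $R_r$ by (a). Otherwise $D$ blocks $R_u$, so $B\cup W_1$ blocks $R_u$, and hence $A$, for some $W_1\subseteq D$ with $|W_1|\le j$. If $r\in D$, take $W=W_1+r$ and use $\mathbf{p_1}$.

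If $r\notin D$, then $D$ blocks $A\setminus L$. By Lemma~\ref{lem:chain}(b) with the chain $\{\emptyset,L\}$, some $W_2\subseteq D\cup L$ with $|W_2|\le\beta_{h-1}$ blocks both $A$ and $A\setminus L$. If $W_2\subseteq D$, take $W=W_2$. Otherwise take $W=W_1\cup(W_2\cap D)$, which has size at most $j+\beta_{h-1}-1\le j+\delta_h$. In both cases $B\cup W$ blocks $R_r$ by $\mathbf{p_2}$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $\rho$ be a root, let $(I,y)$ be a witness for $Z$ in $R_\rho$, and let $\Pi$ be the path of $F$ from $\rho$ to $y$. There is a set $B$ with $y\in B\subseteq Z$ for which one of the following holds.
\begin{itemize}
\item[(a)] $y\ne\rho$, $|B|\le\beta_{c-1}$, and $B$ blocks both $R_\rho$ and $R_v$, where $v$ is the child of $\rho$ on $\Pi$.
\item[(b)] $|B|\le\delta_c$, $B$ is $(\beta_c-|B|)$-completable in $R_\rho$, and for every $u\ne\rho$ on $\Pi$, either $u$ is special or $B\cup N(I\cap\anc(u))$ blocks $R_u$.
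\end{itemize}
\end{lemma}
\begin{proof}
Let $r$ be the first vertex of $\Pi$ that belongs to $I$ or is followed by a non-special vertex. It exists because $y\in I$. Let $h$ be its level and, if $r\ne y$, let $v$ be its child on $\Pi$. No proper ancestor of $r$ is in $I$, and all vertices of $\Pi$ after $\rho$, up to and including $r$, are special.

We first find $B$ with $y\in B\subseteq Z$ such that $B\cup N(I\cap\anc(u))$ blocks $R_u$ for all $u$ after $r$ on $\Pi$, and such that
\begin{itemize}
\item[(i)] $r\ne y$, $|B|\le\beta_{h-1}$, and $B$ blocks both $R_r$ and $R_v$; or
\item[(ii)] $|B|\le\delta_h$, and $B$ is $\beta_{h-1}$-completable in $R_r$.
\end{itemize}
For (ii) we use the following remark: \emph{if $B$ contains $r$ or blocks $A\setminus L$, then $B$ is $\beta_{h-1}$-completable in $R_r$}. Indeed, if $\alpha(A)<\alpha(R_r)$, then $B$ itself blocks $R_r$ by~\eqref{eq:root}. Otherwise every set that blocks $R_r$ also blocks $A$. It therefore contains a set $W$ of size at most $\beta_{h-1}$ that blocks $A$, and $B\cup W$ blocks $R_r$ by $\mathbf{p_1}$ or $\mathbf{p_2}$.

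\medskip
\noindent\textbf{Case 1:} $r=y$. The set $B=\{y\}$ satisfies (ii).

\smallskip
\noindent\textbf{Case 2:} $r\notin I$. Then $v$ is not special, and $(I\cap R_v,y)$ is a witness for $Z$ in $R_v$. Lemma~\ref{lem:chain}(a) gives a guide $B$ of size at most $\beta_{h-1}$ that blocks $R_v$. It satisfies (i) by Lemma~\ref{lem:special}(a).

\smallskip
\noindent\textbf{Case 3:} $r\in I$ and $r\ne y$. Then $(I\cap R_v,y)$ is a witness for $Z\cup L$ in $R_v$, and $y\notin L$. Lemma~\ref{lem:chain}(a) gives a guide $B'$ of size at most $\beta_{h-1}$ that blocks both $R_v$ and $R_v\setminus L$. Let $B=B'\cap Z$. As $B'\subseteq B\cup L$, the set $B$ has the required property for the vertices after $r$, and it blocks $A\setminus L$. If $B=B'$, then (i) holds by $\mathbf{p_2}$. Otherwise $|B|\le\beta_{h-1}-1\le\delta_h$, and (ii) holds.

\medskip
Under either (i) or (ii), $B$ is $(\beta_h-|B|)$-completable in $R_r$. If $r=\rho$, then (i) gives (a) and (ii) gives (b). Let $r\ne\rho$. By~\eqref{eq:beta} we have $|B|\le\delta_i$, that is, $\beta_{i-1}\le\beta_i-|B|$, for every $i>h$. Applying Lemma~\ref{lem:special}(b) for $i=h+1,\dots,c$ in turn shows that $B$ is $(\beta_i-|B|)$-completable in $R_w$, where $w$ is the vertex of $\Pi$ of level $i$. For $i=c$ this gives (b).
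\end{proof}

\subsection{Marking the critical edges between $X$ and $R$}
\label{subsec:mark}

By a \emph{solution} we mean a maximum independent set of $G$. A set $T\subseteq X$ is \emph{light} if $\conf_R(N(T))\le x$. As observed in~\cite{JB,BS}, if $J$ is a solution, then every subset of $J\cap X$ is light, because $\alpha(R)\le|J|\le x+\alpha(R\setminus N(J\cap X))$.

Counting with light sets alone loses a factor $x$. The next lemma avoids this loss. It is a version, relative to a set $T$, of the argument that bounds the number of components in~\cite{HKP}. For $\Gamma\subseteq R$, let $\Gamma^+=\Gamma\cup(N(\Gamma)\cap R)$.

\begin{lemma}\label{lem:crown}
Let $T\subseteq X$ and $1\le j\le\beta_c$. Let $\cG$ be a family of pairwise disjoint and pairwise nonadjacent subsets of $R$ such that, for every $\Gamma\in\cG$,
\begin{itemize}
\item[(i)] $N(T)$ does not block $\Gamma$ and is $j$-completable in $\Gamma$, and
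\item[(ii)] $|J\cap\Gamma^+|<\alpha(\Gamma)$ for every solution $J\supseteq T$ such that $N(J\cap X)$ blocks $\Gamma$.
\end{itemize}
In polynomial time one can select $\Oh(x^j)$ members of $\cG$, including every member that is blocked by $N(J\cap X)$ for some solution $J\supseteq T$.
\end{lemma}
\begin{proof}
Let $\cQ$ consist of the nonempty subsets of $X\setminus T$ of size at most $j$. Form a bipartite graph by joining $\Gamma\in\cG$ to $Q\in\cQ$ when $N(T\cup Q)$ blocks $\Gamma$. By (i), for $T\subseteq S\subseteq X$, the set $N(S)$ blocks $\Gamma$ if and only if $\Gamma$ is joined to some $Q\subseteq S$. Let $\cG_0\subseteq\cG$ be the expanding set given by Proposition~\ref{prop:hall}. We select $\cG\setminus\cG_0$, which has at most $|\cQ|=\Oh(x^j)$ members.

Suppose that $J\supseteq T$ is a solution, $S=J\cap X$, and $N(S)$ blocks a member of $\cG_0$. Let $\cQ'\neq\emptyset$ consist of the sets $Q\subseteq S$ that have a neighbor in $\cG_0$, and let $\cG'$ be the set of their neighbors in $\cG_0$. Then $|\cG'|>|\cQ'|$, and $N(S)$ blocks every member of $\cG'$. Choose one vertex in each member of $\cQ'$, and let $S'$ be $S$ without the chosen vertices. Then $T\subseteq S'$, and $N(S')$ blocks no member of $\cG_0$.

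Remove from $J$ the chosen vertices and all sets $\Gamma^+$ with $\Gamma\in\cG'$. Then add, for each $\Gamma\in\cG'$, an independent subset of $\Gamma\setminus N(S')$ of size $\alpha(\Gamma)$. The result is independent. By (ii) its size is at least $|J|-|\cQ'|+|\cG'|>|J|$, a contradiction.
\end{proof}

To walk down $F$ we need to tell siblings apart. Those that cannot be told apart will be handled in groups.

\begin{definition}
Let $T\subseteq X$ with $|T|<\beta_c$. The \emph{$T$-type} of a non-root vertex $u\in R$ is
\[
\{Q\subseteq T\cup\anc(u)\mid N(Q)\text{ blocks }R_u\}.
\]
Divide the children of each vertex into classes according to their $T$-type. A vertex is \emph{$T$-rare} if its class has fewer than $c$ members. Each class with at least $c$ members is split arbitrarily into \emph{$T$-bundles} with between $c$ and $2c-1$ members.
\end{definition}

The number of possible types of the children of a vertex is bounded in terms of $c$, so each vertex has $\Oh(1)$ $T$-rare children. A $T$-rare vertex stays rare when $T$ grows. A special child of $r$ is $T$-rare for every $T$, since no other child of $r$ has $\{r\}$ in its type. For a bundle $U$, let $R_U=\bigcup_{u\in U}R_u$, and let $\anc(U)$ be the common set of proper ancestors of its members. By additivity,
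\begin{equation}\label{eq:bundle}
\text{if }Q\subseteq T\cup\anc(U)\text{ and }N(Q)\text{ blocks }R_U,\text{ then }\conf_{R_U}(N(Q))\ge c>|\anc(U)|.
\end{equation}
Call a $T$-bundle $U$ \emph{relevant} if $N(T\cup(J\cap\anc(U)))$ blocks $R_U$ for some solution $J\supseteq T$.

\begin{lemma}\label{lem:bundles}
Let $T\subseteq X$ be light with $|T|<\beta_c$. In polynomial time one can select $\Oh(x^{\beta_{c-1}})$ $T$-bundles, including all the relevant ones.
\end{lemma}
\begin{proof}
We start with two facts.

\medskip
\noindent\emph{For a light set $Q$, there are at most $x$ bundles $U$ of each level such that $N(Q)$ blocks $R_U$.} Fix a level and a maximum independent subset $I$ of $R\setminus N(Q)$. For each such bundle $U$ let $\sigma=I\cap\anc(U)$. If $N(\sigma)$ does not block $R_U$, replace $I\cap R_U$ by a maximum independent subset of $R_U$ that avoids $N(\sigma)$. This gains at least one vertex, as $N(Q)$ blocks $R_U$. Otherwise remove $\sigma$ and replace $I\cap R_U$ by any maximum independent subset of $R_U$. This gains at least one vertex by~\eqref{eq:bundle}. The sets $R_U$ of one level are pairwise disjoint and nonadjacent, and they avoid all the sets $\sigma$. So the changes can be made simultaneously, and their number is at most $\alpha(R)-|I|\le x$.

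\medskip
\noindent\emph{If the solution $J$ shows that $U$ is relevant, then $N(J\cap X)$ blocks $R_U$.} By~\eqref{eq:bundle} we have $|J\cap(R_U\cup\anc(U))|<\alpha(R_U)$. If $N(J\cap X)$ did not block $R_U$, we could replace this part of $J$ by $\alpha(R_U)$ vertices of $R_U$ and get a larger independent set.

\medskip
\noindent\emph{Bundles of level at most $c-2$.} Select $U$ if $N(Q)$ blocks $R_U$ for some light $Q$ with $|Q|\le\beta_{c-2}$. By the first fact this selects $\Oh(x^{\beta_{c-2}+1})$ bundles, and $\beta_{c-2}+1\le\beta_{c-1}$. If $U$ is relevant, then by the second fact and Lemma~\ref{lem:chain}(b), a set of at most $\beta_{c-2}$ vertices of $N(J\cap X)$ blocks $R_U$. Choosing a neighbor in $J\cap X$ for each of them gives a suitable $Q$.

\medskip
\noindent\emph{Bundles of level $c-1$.} Here $\anc(U)$ consists of a root $\rho_U$. Select the at most $x$ bundles for which $N(T)$ blocks $R_U$. Let $\cG$ be the family of the sets $R_U$ of this level that are blocked by $N(T+\rho_U)$ but not by $N(T)$. It contains $R_U$ for every remaining relevant bundle $U$. We check the hypotheses of Lemma~\ref{lem:crown} with $j=\beta_{c-1}$. Condition (i) holds because $R_U$ is a $(c-1)$-part. For (ii), let $J\supseteq T$ be a solution such that $N(J\cap X)$ blocks $R_U$. Then $|J\cap(R_U+\rho_U)|<\alpha(R_U)$: this is immediate if $\rho_U\notin J$, and follows from~\eqref{eq:bundle} if $\rho_U\in J$. So Lemma~\ref{lem:crown} selects $\Oh(x^{\beta_{c-1}})$ more bundles, and by the second fact they include the remaining relevant ones.
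\end{proof}

\noindent\textbf{Marking procedure.} For every nonempty light set $T\subseteq X$ with $|T|<\beta_c$, the following vertices are the \emph{$T$-anchors}.
\begin{itemize}
\item[(A1)] Every root $\rho$ such that $N(T)$ blocks $R_\rho$, and every child $v$ of such a root for which $N(T)$ blocks $R_v$.
\item[(A2)] Every root $\rho$ such that $R_\rho$ is selected by Lemma~\ref{lem:crown}, applied with $j=\beta_c-|T|$ to the family of all sets $R_\rho$ that satisfy its condition (i). Condition (ii) holds because $R_\rho^+=R_\rho$.
\item[(A3)] If $|T|\le\delta_c$, every member of a $T$-bundle selected by Lemma~\ref{lem:bundles}.
\end{itemize}
A vertex $y$ is \emph{$T$-reachable} if it can be reached from a $T$-anchor by moving zero or more times to a $T$-rare child. We mark all edges between $T$ and the $T$-reachable vertices.

\begin{lemma}\label{lem:count}
The procedure runs in polynomial time and marks $\Oh(x^{\beta_c})$ edges.
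\end{lemma}
\begin{proof}
There are polynomially many sets $T$, and independence numbers of subsets of $R$ are computable in polynomial time. This gives the running time.

Fix $T$. As $T$ is light, the numbers $\conf_{R_\rho}(N(T))$ sum to at most $x$ over all roots $\rho$. The number of children $v$ of $\rho$ such that $N(T)$ blocks $R_v$ is at most $\conf_{R_\rho-\rho}(N(T))\le\conf_{R_\rho}(N(T))+1$. Hence (A1) gives at most $3x$ anchors. Next, (A2) gives $\Oh(x^{\beta_c-|T|})$ anchors. Finally, (A3) gives $\Oh(x^{\beta_{c-1}})$ anchors, and it is used only when $\beta_{c-1}\le\beta_c-|T|$. From each anchor $\Oh(1)$ vertices are reached. So $T$ accounts for $\Oh(x^{\beta_c-|T|})$ marked edges, and there are at most $x^t$ sets $T$ of each size $t$.
\end{proof}

\begin{lemma}\label{lem:marked}
Every critical edge $\{z,y\}$ of $G$ with $z\in X$ and $y\in R$ is marked.
\end{lemma}
\begin{proof}
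Let $I^*$ be an independent set of size $\alpha(G)+1$ in the graph obtained by deleting this edge. Then $J=I^*-y$ is a solution. Let $S=J\cap X$ and $Z=N(S)$, so that $z\in S$ and all subsets of $S$ are light. As $|J\cap R|=\alpha(R\setminus Z)$, the pair $(I^*\cap R,y)$ is a witness for $Z$ in $R$. Let $\Pi$ be the path of $F$ from a root $\rho$ to $y$, and let $I=I^*\cap R_\rho$. Then $(I,y)$ is a witness for $Z$ in $R_\rho$, and $I\cap\anc(u)=J\cap\anc(u)$ for all $u$ on $\Pi$.

For a set $B$ with $y\in B\subseteq Z$, choose a neighbor in $S$ for each vertex of $B$, taking $z$ for $y$. This gives a set $T(B)\subseteq S$ with $z\in T(B)$, $|T(B)|\le|B|$, and $B\subseteq N(T(B))$.

Suppose for a contradiction that $\{z,y\}$ is not marked. We claim the following.
\begin{itemize}
\item[$(\star)$] Let $z\in T\subseteq S$ with $|T|\le\delta_c$, and let $w$ be on $\Pi$. Suppose that for every $u$ after $w$ on $\Pi$, either $u$ is special or $N(T\cup(I\cap\anc(u)))$ blocks $R_u$. Then all these vertices $u$ are $T$-rare.
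\end{itemize}
Otherwise let $u$ be the last one that is not $T$-rare. It is not special, so $J$ shows that its $T$-bundle is relevant. Thus $u$ is a $T$-anchor by (A3), $y$ is $T$-reachable, and $\{z,y\}$ is marked. This proves $(\star)$. Now let $B$ be given by Lemma~\ref{lem:short}.

\medskip
\noindent\textbf{Case 1:} $B$ satisfies Lemma~\ref{lem:short}(b). Let $T=T(B)$. By $(\star)$, all vertices after $\rho$ on $\Pi$ are $T$-rare. If $N(T)$ blocks $R_\rho$, then $\rho$ is a $T$-anchor by (A1). Otherwise it is a $T$-anchor by (A2), because $N(T)$ is $(\beta_c-|T|)$-completable in $R_\rho$ and $N(J\cap X)=Z$ blocks $R_\rho$. So $y$ is $T$-reachable, a contradiction.

\medskip
\noindent\textbf{Case 2:} $B$ satisfies Lemma~\ref{lem:short}(a). Let $T_1=T(B)$, and let $v$ be the child of $\rho$ on $\Pi$. By (A1), $v$ is a $T$-anchor whenever $T_1\subseteq T\subseteq S$ and $|T|<\beta_c$. Taking $T=T_1$ shows that $y\ne v$. Hence $c\ge3$, and $v$ has a child $v'$ on $\Pi$, of level $c-2$.

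The pair $(I\cap R_{v'},y)$ is a witness for $Z\cup N(I\cap\anc(v'))$ in $R_{v'}$. By Lemma~\ref{lem:chain}(a) it has a guide $B'$ of size at most $\beta_{c-2}$. Let $T_2=T(B'\cap Z)$. Since $B'\subseteq N(T_2\cup(I\cap\anc(v')))$, the set $N(T_2\cup(I\cap\anc(u)))$ blocks $R_u$ for every $u$ after $v$ on $\Pi$. As $|T_2|\le\beta_{c-2}\le\delta_c$, all these vertices are $T_2$-rare by $(\star)$.

Let $T=T_1\cup T_2$. Both $T_1$ and $T_2$ contain $z$, so $|T|\le\beta_{c-1}+\beta_{c-2}-1<\beta_c$. Therefore $v$ is a $T$-anchor, and the vertices after it on $\Pi$ are $T$-rare. So $y$ is $T$-reachable, a contradiction.
\end{proof}

\subsection{Deducing a tight kernel for \VC/$c$-\tdmod}
\label{subsec:kernel}

\noindent\textbf{Reduction Rule 1:} Run the marking procedure. If some edge between $X$ and $R$ is unmarked, delete one such edge.

\medskip
By Lemma~\ref{lem:marked} this rule preserves $\alpha(G)$. The marks are recomputed after each deletion. When the rule no longer applies, there are $\Oh(x^{\beta_c})$ edges between $X$ and $R$ by Lemma~\ref{lem:count}.

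It remains to shrink the parts of $R$ that have no neighbor in $X$. Call $p\in R$ \emph{attached} if some vertex of $R_p$ has a neighbor in $X$. For an attached vertex $p$, let $H_p$ be the union of the sets $R_u$ over the children $u$ of $p$ that are not attached, and let $K_p=\anc(p)+p$. Then $N(H_p)\subseteq H_p\cup K_p$ and $|K_p|\le c$.

\medskip
\noindent\textbf{Reduction Rule 2:} Let $p$ be attached, and let $e$ be an edge with an endpoint in $H_p$. If there is no $\sigma\subseteq K_p$ such that $e$ is a critical edge of $G[H_p\cup\sigma]$, delete $e$.

\medskip
Deleting edges keeps $F$ a treedepth decomposition, and Rule 2 does not change which vertices are attached.

\begin{lemma}\label{lem:rule2}
Rule 2 preserves $\alpha(G)$. If it does not apply, then for every attached $p$, only $\Oh(1)$ vertices of $H_p$ lie in connected components of $G$ that meet $X$.
\end{lemma}
\begin{proof}
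Suppose that the rule deletes an edge $e$ that is critical in $G$. Let $I^*$ be an independent set of $G-e$ of size $\alpha(G)+1$, and let $\sigma=I^*\cap K_p$. Then $e$ is an edge of $G[H_p\cup\sigma]$ that is not critical there. So we can replace $I^*\cap(H_p\cup\sigma)$ by an independent set of $G[H_p\cup\sigma]$ of the same size. The rest of $I^*$ has no neighbor in $H_p\cup\sigma$. We get an independent set of $G$ of size $\alpha(G)+1$, which is absurd.

For the second statement, we first show that for every $P\subseteq R$, each $v\in P$ is incident with at most $\beta_c$ critical edges of $G[P]$. Let $\{v,w\}$ be such an edge. Then $P-v$ has an independent subset of size $\alpha(P)$ that meets $N(v)$ only in $w$, while $\alpha((P-v)\setminus N(v))<\alpha(P)$. So $N(v)$ blocks $P-v$, and every subset of $N(v)$ that blocks $P-v$ contains $w$. One such subset has size at most $\beta_c$, by Lemma~\ref{lem:chain}(b) applied to $R$ with the single set $D=R\setminus(P-v)$ and $Z=D\cup N(v)$. This bounds the number of vertices $w$.

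Hence, if Rule 2 does not apply, the edges with an endpoint in $H_p$ form a graph on $H_p\cup K_p$ of maximum degree at most $2^c\beta_c$. This graph has no path on $2^c$ vertices, so its components have size $\Oh(1)$. At most $c$ of them meet $K_p$, and the others are components of $G$ that avoid $X$.
\end{proof}

\noindent\textbf{Reduction Rule 3:} Delete every connected component of $G$ that avoids $X$, and decrease the target size of the independent set by the sum $\Delta$ of their independence numbers.

\medskip
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $c\ge2$ be fixed. Given a graph $G$ and a $c$-treedepth modulator $X$ of size $x\ge1$, one can compute in polynomial time an integer $\Delta$ and a subgraph $G'$ of $G$ such that $X\subseteq V(G')$, $\alpha(G)=\alpha(G')+\Delta$, and
\[
|V(G')|+|E(G')|=\Oh\big(x^{2^{c-2}+1}\big).
\]
Consequently, \IS/$c$-\tdmod and \VC/$c$-\tdmod have kernels of size $\Oh(x^{2^{c-2}+1}\log(x+1))$. Unless \collapse, they have no kernel of size $\Oh(x^{2^{c-2}+1-\varepsilon})$ for any $\varepsilon>0$.
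\end{theorem}
\begin{proof}
Compute $F$. Apply Rule 1 exhaustively, then Rule 2 exhaustively, and then Rule 3. Each application of the first two rules takes polynomial time and deletes an edge.

\medskip
\noindent\emph{Equivalence.} Rules 1 and 2 preserve $\alpha$ by Lemmas~\ref{lem:marked} and~\ref{lem:rule2}, and Rule 3 decreases it by $\Delta$. As $G'$ is a subgraph of $G$, the set $X$ is still a $c$-treedepth modulator. So the instance $(G,X,k)$ of \IS is equivalent to $(G',X,k-\Delta)$. If $k-\Delta$ is negative or exceeds $|V(G')|$, we output a trivial instance instead.

\medskip
\noindent\emph{Size.} After Rule 1 there are $\Oh(x^{\beta_c})$ edges between $X$ and $R$, and each of them makes at most $c$ vertices attached. Every other vertex of $R$ lies in some $H_p$, or in a tree of $F$ whose root is not attached. Rule 3 deletes these trees, and by Lemma~\ref{lem:rule2} it leaves $\Oh(1)$ vertices of each $H_p$. So $\Oh(x^{\beta_c})$ vertices of $R$ remain. Each has fewer than $c$ proper ancestors, so they span $\Oh(x^{\beta_c})$ edges. Finally, $X$ spans at most $x^2\le x^{\beta_c}$ edges. Each vertex or edge is encoded with $\Oh(\log(x+1))$ bits.

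The lower bound is Theorem~\ref{thm:lb}.
\end{proof}

\section{A quadratic kernel for \VC/\FVS}
\label{sec:fvs}

Graphs of treedepth at most two are forests of stars. In this section we show that the quadratic bound that Theorem~\ref{thm:main} gives for them holds for arbitrary forests. Hajnal~\cite{Hajnal} proved that an $n$-vertex graph $G$ with no isolated vertices and with all edges critical has maximum degree at most $n-2\alpha(G)+1$; see also~\cite[Chapter 12]{LP}. When $G-X$ is bipartite, this bound is at most $|X|+1$. The following lemma achieves it in polynomial time, up to a constant factor.

\begin{lemma}\label{lem:hajnal}
Let $G-X$ be bipartite with $|X|\le x$, and let $z\in X$ have degree at least $3x$. In polynomial time one can find a proper subgraph $G'$ of $G$ together with the value $\alpha(G)-\alpha(G')$.
\end{lemma}
\begin{proof}
Let $R=V(G)\setminus X$. If $\conf_R(N(z))>x$, then no maximum independent set of $G$ contains $z$, and we delete $z$. Otherwise compute a maximum independent subset $I$ of $R\setminus N(z)$. Then $|I|\ge|R|/2-x$, so $|V(G)|\le2|I|+3x$. The graph $H=G-(N(z)+z)$ therefore contains $I$ and has at most $2|I|-1$ vertices. Proposition~\ref{prop:hall}, applied to the edges between $I$ and $V(H)\setminus I$, gives a nonempty expanding set $W\subseteq I$.

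Every maximum independent set $J$ of $H$ contains $W$. Indeed, if $J\cap N(W)$ were nonempty, replacing it by its neighbors in $W$ would enlarge $J$. So $J\cap N(W)=\emptyset$, and then $W\subseteq J$ by maximality.

If no edge joins $W$ to $N(z)$, then $W$ has the same neighbors in $G$ as in $H$. By the same argument every maximum independent set of $G$ contains $W$. We delete $W\cup N(W)$, which decreases $\alpha$ by exactly $|W|$.

Otherwise let $y\in N(z)$ have a neighbor in $W$. We claim that the edge $e=\{z,y\}$ is not critical, so that we can delete it. If $I^*$ were an independent set of $G-e$ of size $\alpha(G)+1$, then $I^*\setminus\{z,y\}$ would be an independent set of $H$ of size $\alpha(G)-1\ge\alpha(H)$. It would thus contain $W$, and so a neighbor of $y$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:fvs}
\VC/\FVS has a kernel with at most $12x^2+x$ vertices and $15x^2$ edges, where $x\ge1$ is the size of the given feedback vertex set. Unless \collapse, it has no kernel of size $\Oh(x^{2-\varepsilon})$ for any $\varepsilon>0$.
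\end{theorem}
\begin{proof}
We work with \IS and adjust the target at each step. Apply Lemma~\ref{lem:hajnal} until all remaining vertices of $X$ have degree less than $3x$. Then apply the following two classical rules exhaustively, where $R$ is the vertex set of the current forest $G-X$.
\begin{itemize}
\item[$\bullet$] If $v\in R$ has degree at most one in $G$, delete $N(v)+v$.
\item[$\bullet$] If $v_1v_2v_3v_4$ is a path of $G[R]$ and $v_2,v_3$ have degree two in $G$, delete $v_2$ and $v_3$ and add the edge $\{v_1,v_4\}$.
\end{itemize}
Each rule decreases $\alpha$ by exactly one, keeps $G[R]$ a forest, and increases no degree in $X$.

At the end at most $3x^2$ edges meet $X$, so $t\le3x^2$ vertices of $R$ have a neighbor in $X$. They include all vertices of degree at most one in $G[R]$. Hence at most $t$ vertices have degree at least three in $G[R]$. The vertices of $R$ of neither kind have degree two in $G$ and are pairwise nonadjacent. They therefore subdivide distinct edges of a forest on at most $2t$ vertices. Thus $|R|\le4t\le12x^2$, and $G$ has at most $15x^2$ edges.

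The lower bound is due to Dell and van Melkebeek~\cite{DM}. It also follows from Theorem~\ref{thm:lb}, since a single edge has a minimal blocking set of size two.
\end{proof}

\section{Concluding remarks and further research}
\label{sec:concl}

We have shown that, unless \collapse, the optimal degree of a kernel is $2^{c-2}+1$ for \VC/$c$-\tdmod with $c\ge2$, and $2$ for \VC/\FVS. Optimality refers to the bitsize, so kernels with fewer vertices are not excluded. We made no attempt to optimize the factor depending on $c$, which is large because of the number of types.

Theorem~\ref{thm:main} also has a purely combinatorial consequence. If $G$ is connected and all its edges are critical, then none of our rules deletes anything. So such a graph has $\Oh(x^{2^{c-2}+1})$ edges whenever it has a $c$-treedepth modulator of size $x\ge1$.

For both classes studied here, the optimal degree is the maximum size of a minimal blocking set. Does this hold for every minor-closed class that is closed under disjoint union, contains an edge, and has bounded bridge-depth? A first case to consider is elimination distance at most $d$ to forests, where the lower bound of~\cite{HKP} is $2^d+1$ and Theorem~\ref{thm:fvs} settles $d=0$. Our proof does not extend directly, because Lemma~\ref{lem:chain}(b) fails for forests with the bound $2$: on the path $v_1v_2v_3v_4$, the chain $\{\emptyset,\{v_1,v_4\}\}$ requires three vertices.

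Finally, it would be interesting to know whether deleting non-critical edges can lower the degree of the kernels for hitting other minors~\cite{JP,BBS}, towards the lower bounds of~\cite{GGH}.

\appendix
\section{Definitions of the problems}
\label{ap:problems}

In each problem the instance is a triple $(G,X,k)$, where $G$ is a graph, $X\subseteq V(G)$, and $k$ is an integer. The parameter is $x=|X|$.

\medskip
\noindent\fbox{\parbox{.97\textwidth}{\VC/$c$-\tdmod and \IS/$c$-\tdmod\\[2pt]
\textbf{Instance:} $(G,X,k)$ such that $G-X$ has treedepth at most $c$.\\
\textbf{Question (\VC):} Is there a set of at most $k$ vertices that meets every edge of $G$?\\
\textbf{Question (\IS):} Does $G$ have $k$ pairwise nonadjacent vertices?}}

\medskip
\noindent\fbox{\parbox{.97\textwidth}{\VC/\FVS\\[2pt]
\textbf{Instance:} $(G,X,k)$ such that $G-X$ is a forest.\\
\textbf{Question:} Is there a set of at most $k$ vertices that meets every edge of $G$?}}

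\end{document}
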